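\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sm}{\setminus}
\newtheorem{thm}{Theorem}[section]
\newtheorem{vthm}[thm]{Vanishing Theorem}
\newtheorem{rthm}[thm]{Reduction Theorem}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Homology of symmetric semi-algebraic sets]
{Homology of symmetric semi-algebraic sets and combinatorics of compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subseteq\R^n$ be a semi-algebraic set defined by $s$ symmetric
polynomials of bounded degree. We prove the conjecture of Basu and Riener that
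all Betti numbers of $S$, and the multiplicities of all Specht modules in its
homology, can be computed in time polynomial in $s$ and $n$. Our algorithm
also finds the integral homology, and $S$ need not be closed. The proof cuts
and merges blocks of compositions in order to discard all but polynomially many
strata, of bounded dimension, of the space of hyperbolic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^n$ defined by symmetric polynomials of degree at most $d$ is
the preimage of a subset of $\R^d$ under the first $d$ power sums. For fixed
$d$ such a set has a short description, but its homology can be very large:
the equation $\sum x_i^2(x_i-1)^2=0$ has $2^n$ solutions. We show that this
homology can nevertheless be computed in polynomial time.

Without symmetry, it is NP-hard even to decide whether a quartic has a real
zero. With symmetry, and for fixed $d$, polynomial algorithms are known for
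\begin{itemize}
\item deciding emptiness, by the degree principle of Timofte \cite{Ti,Ri};
\item computing the Euler characteristic \cite{BR1};
\item computing the Betti numbers of the quotient by the symmetric
group \cite{BR2}.
\end{itemize}
In \cite{BR3} Basu and Riener proved that only polynomially many Specht modules
occur in the cohomology, each with polynomially bounded multiplicity. They
conjectured there that, for closed sets defined by $s$ symmetric polynomials of
fixed degree $d$, these multiplicities and all Betti numbers can be computed
with complexity polynomial in $s$ and $n$. The strongest earlier result known
to us is also theirs \cite{BR4}: the rational cohomology in degrees
$0,\dots,\ell$ can be computed with complexity $(snd)^{2^{O(d+\ell)}}$. This is
polynomial only for bounded $\ell$, while the conjecture concerns all degrees
up to $n$.

We prove the conjecture. Our algorithm computes the homology in all degrees,
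including its torsion, with complexity $(snd)^{2^{O(d)}}$.

The method comes from Kozlov's work \cite{Koz} on spaces of hyperbolic
polynomials. Their cells are indexed by compositions, as in the model of
Shapiro and Welker \cite{SW}. Kozlov cancels these cells in pairs. He reads a
composition from the left and, at the first admissible place, either cuts off
a distinguished block or merges it with its neighbor. In our problem the cells
are intersected with a semi-algebraic set, and a matched pair need not cancel.
We prove that cancellation returns if one cuts and merges at
$\lfloor d/2\rfloor+1$ separated places at once. The compositions which survive
have $O(d)$ blocks. The passage from $\R^n$ to hyperbolic polynomials uses
results of Solomon and Davis, and here we follow \cite{BR4}.

\smallskip
The paper is arranged as follows.

\smallskip\noindent
{\bf Section 2.} We fix notation, derive the Solomon--Davis decomposition in
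the form we need, and state the standard results used later.

\smallskip\noindent
{\bf Section 3.} Subsection~\ref{ssvan} contains the Vanishing Theorem, which
says which families of compositions cancel. In Subsection~\ref{sscut} we group
the compositions into such families and obtain the Reduction Theorem. The
algorithm, Main Theorem~\ref{main}, is in Subsection~\ref{ssalg}.

\smallskip\noindent
{\bf Section 4.} We discuss the limits of the method and work out an example.

\section{Methods}

\subsection{Hyperbolic polynomials and compositions}

Fix $n\ge2$ and $d\ge2$. Put
\[
N=\{1,\dots,n-1\},\qquad k=\lfloor d/2\rfloor+1,
\]
so that $k\ge2$ and $d\le 2k-1$. Let $p_e(x)=\sum_i x_i^e$. The map
$\Psi=(p_1,\dots,p_d)\colon\R^n\to\R^d$ is proper, since $p_2$ is one of its
coordinates. Throughout, $T\subseteq\R^d$ is an arbitrary semi-algebraic set
and
\[
S=\Psi^{-1}(T).
\]
The symmetric group $G$ on $n$ letters acts on $S$. Homology is unreduced, with
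integer coefficients unless others are shown.

By listing roots, we identify the space of monic hyperbolic (real-rooted)
polynomials of degree $n$ with $\Hyp=\{x\in\R^n\mid x_1\le\dots\le x_n\}$. The
{\it cut set} of $x\in\Hyp$ is $\cut(x)=\{i\in N\mid x_i<x_{i+1}\}$. A subset
$B\subseteq N$ divides $1,\dots,n$ into $|B|+1$ consecutive {\it blocks}, so it
is the same thing as a composition of $n$. Adding an element to $B$ cuts a
block in two, and removing an element merges two neighboring blocks. Put
\[
\Hyp_B=\{x\in\Hyp\mid\cut(x)\subseteq B\},\qquad X=S\cap\Hyp,\qquad
X_B=S\cap\Hyp_B.
\]
The set $\Hyp_B$ is a closed cone of dimension $|B|+1$. For
$A\subseteq B\subseteq N$, the {\it interval} $[A,B]$ consists of all $F$ with
$A\subseteq F\subseteq B$. We associate with it the groups
\[
H_*[A,B]=H_*\Bigl(X_B,\ \bigcup_{a\in A}X_{B\sm\{a\}}\Bigr).
\]

\subsection{A simplicial model}\label{sscore}

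Let $Y$ be a union of open simplices of a finite triangulation. The {\it core}
of $Y$ is the order complex of the poset of these simplices, viewed inside the
barycentric subdivision. It is a deformation retract of $Y$: one shrinks to
zero the barycentric coordinates which belong to simplices outside $Y$. We
write $C_*(Y)$ for the simplicial chain complex of the core, with the vertices
of each simplex ordered by inclusion. The map from $C_*(Y)$ to the singular
chain complex of $Y$ is an isomorphism on homology, and it commutes with
inclusions of such sets $Y$.

Before triangulating, we always identify $\R^q$ with the open cube $(-1,1)^q$
by applying $t\mapsto t/(1+|t|)$ to each coordinate. This commutes with
permutations and preserves cut sets.

Choose a semi-algebraic triangulation of $\{-1\le x_1\le\dots\le x_n\le1\}$
such that $X$ is a union of open simplices and the cut set is constant on each
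open simplex. It is used in the proofs only, and the algorithm never constructs
it. Let $\Delta$ be the core of $X$. Each open simplex $\sigma$ of $\Delta$ has
a cut set $\cut(\sigma)$, and the cut sets of its faces are contained in
$\cut(\sigma)$. The core of $X_B$ consists of the $\sigma$ with
$\cut(\sigma)\subseteq B$. Hence $H_*[A,B]$ is the homology of the subquotient
$C_*[A,B]$ of $C_*(X)$ spanned by the $\sigma$ with $\cut(\sigma)\in[A,B]$.

\subsection{The Solomon--Davis decomposition}

For $w\in G$ let $\Des w=\{i\in N\mid w(i)>w(i+1)\}$, and let $\beta(I)$ be the
number of $w$ with $\Des w=I$. A descent of a standard Young tableau is an
entry $i$ such that $i+1$ lies in a lower row. Let $f^\lambda(I)$ be the number
of standard tableaux of shape $\lambda\vdash n$ with descent set $I$. We denote
by $m_{j,\lambda}(S)$ the multiplicity in $H_j(S;\Q)$ of the Specht module
indexed by $\lambda$. Specht modules are self-dual, so this is also the
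multiplicity in $H^j(S;\Q)$.

The next statement goes back to Solomon \cite{So} and Davis \cite{Da}; see also
\cite{BR4}. We include a proof because our sets need not be closed.

\begin{prop}\label{davis}
For all $j$ and $\lambda$ we have
\[
H_j(S)\cong\bigoplus_{I\subseteq N}H_j[I,N]^{\oplus\beta(I)},\qquad
m_{j,\lambda}(S)=\sum_{I\subseteq N}f^\lambda(I)\operatorname{rank}H_j[I,N].
\]
\end{prop}

\begin{proof}
Let $G_J$ be the subgroup generated by the transpositions $(i,i+1)$ with
$i\in J$. Every orbit meets $\Hyp$ exactly once, and the stabilizer of
$x\in\Hyp$ is $G_{N\sm\cut(x)}$. Translating our triangulation by $G$ therefore
gives
\[
C_*(S)=\bigoplus_{\sigma\in\Delta}\Z[G/G_{N\sm\cut(\sigma)}]\,\sigma,\qquad
\partial(g\sigma)=g\,\partial\sigma.
\]
Put $\alpha_I=\sum_{u\in G_I}\operatorname{sgn}(u)u$ and
$e_w=w\alpha_{\Des w}$. Since $w$ is the longest element of $wG_{\Des w}$, the
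$e_w$ form a basis of $\Z G$. If $\Des w$ meets $J$, then $e_w$ maps to zero in
$\Z[G/G_J]$. There are exactly $|G/G_J|$ other $w$, so the images of their
$e_w$ form a basis of $\Z[G/G_J]$. Thus the chains $e_w\sigma$ with
$\Des w\subseteq\cut(\sigma)$ form a basis of $C_*(S)$, and all other
$e_w\sigma$ vanish. For fixed $w$ these chains span a copy of $C_*[\Des w,N]$.
This proves the first formula.

The left ideal $\Q G\alpha_I$ contains the $e_w$ with $\Des w\supseteq I$. Its
dimension is $|G/G_I|$, so they form a basis of it. Let $R_I$ be a
$G$-invariant complement to $\sum_{I'\supsetneq I}\Q G\alpha_{I'}$ in this
ideal. Then $\dim R_I=\beta(I)$, and $\Q G\alpha_I=\sum_{I'\supseteq I}R_{I'}$
by descending induction on $I$. Counting dimensions gives
$\Q G=\bigoplus_IR_I$. The kernel of $\Q G\to\Q[G/G_J]$ is
$\sum_{i\in J}\Q G\alpha_{\{i\}}$, which is the sum of the $R_I$ with
$I\cap J\ne\emptyset$. We obtain equivariant isomorphisms
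\[
\Q[G/G_{N\sm B}]\cong\bigoplus_{I\subseteq B}R_I,\qquad
C_*(S)\otimes\Q\cong\bigoplus_{I\subseteq N}R_I\otimes C_*[I,N].
\]
By Young's rule, the multiplicity of the Specht module of $\lambda$ in
$\Q[G/G_{N\sm B}]$ is a Kostka number, which by standardization of tableaux
equals $\sum_{I\subseteq B}f^\lambda(I)$; see \cite[Chapter 7]{St}. By M\"obius
inversion its multiplicity in $R_I$ is $f^\lambda(I)$.
\end{proof}

Two obstacles separate this from an algorithm. There are $2^{n-1}$ sets $I$,
and each group $H_*[I,N]$ is defined by a pair of spaces whose dimension may
be as large as~$n$.

\subsection{Tools from topology and real algebraic geometry}

The first two statements are forms of the Vietoris--Begle theorem. They follow
from the Leray spectral sequence \cite[Chapter IV]{Br}. All spaces in them are
semi-algebraic, all maps are continuous, and $H_c^*$ denotes cohomology with
compact supports.

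\begin{enumerate}
\item[(V1)] If $Z$ is locally compact and every fiber of a map $Z\to\R^q$ has
$H_c^*=0$, then $H_c^*(Z)=0$.
\item[(V2)] If $f\colon Y\to T$ is proper, $Y'\subseteq Y$ is closed, and
$H_c^*(f^{-1}(y)\sm Y')=0$ for all $y\in T$, then $H^*(Y,Y')=0$. The homology
is finitely generated, so also $H_*(Y,Y')=0$.
\end{enumerate}

As in \cite{BPR}, complexity means the number of arithmetic operations and
comparisons in the ordered ring of coefficients. We use the following
algorithms.

\begin{enumerate}
\item[(A1)] Quantifiers can be eliminated from a formula in $m$ polynomials of
degree at most $D\ge2$, with $q$ variables in total, with complexity
$(mD)^{2^{O(q)}}$ \cite[Chapters 11 and 14]{BPR}.
\item[(A2)] Given subsets of $[-1,1]^q$ defined by $m$ polynomials of degree at
most $D\ge2$, one can compute a semi-algebraic triangulation of the cube, and
express each of these subsets as a union of open simplices, with complexity
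$(mD)^{2^{O(q)}}$ \cite[Theorem 5.43 and Chapter 11]{BPR}.
\item[(A3)] The Smith normal form of an integer matrix can be computed in
polynomial time \cite{KB}.
\end{enumerate}

For integer coefficients of bit size $\tau$, the bounds in (A1) and (A2),
multiplied by $\tau^{O(1)}$, also bound the number of bit operations.

\section{Results}

\subsection{Cancellation along alternating intervals}\label{ssvan}

\begin{df}
An interval $[A,B]$ is called {\bf alternating} if there are elements
\[
b_1<a_1<b_2<\dots<a_{k-1}<b_k
\]
with all $a_j\in A$ and all $b_j\in B\sm A$.
\end{df}

In such an interval one may cut or merge freely at the $k$ places $b_j$, while
the permanent cuts $a_j$ keep these places apart. Cutting at all of them pulls
$k$ pairs of roots apart. The next lemma shows that this can be done without
changing the first $2k-1$ power sums. It is close to the one-dimensional case
of the theory of Vandermonde varieties of Arnold, Givental and Kostov
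\cite{Ar,Gi,Kos}, and its first step is the classical sign change argument from
the moment problem.

\begin{lem}\label{arcs}
Let $m_1,\dots,m_{2k}>0$, let $J_1,\dots,J_k\subseteq\R$ be open intervals, and
let $c\in\R^{2k-1}$. Let $E$ be the set of $z\in\R^{2k}$ satisfying
\begin{gather}
\textstyle\sum_i m_iz_i^e=c_e\quad\text{for }1\le e\le2k-1,\label{mom}\\
z_1\le z_2<z_3\le z_4<\dots<z_{2k-1}\le z_{2k},\qquad
z_{2j-1},z_{2j}\in J_j\ \text{ for all }j.\label{ord}
\end{gather}
Then $E$ has finitely many components, each homeomorphic to $[0,1)$. In
particular, $H_c^*(E)=0$.
\end{lem}

\begin{proof}
Let $V(c)$ be the set of all weakly increasing solutions of \eqref{mom}. It is
compact, because $2k-1\ge2$. Write $z\prec z'$ if $z'_{2j-1}<z_{2j-1}$ and
$z_{2j}<z'_{2j}$ for all $j$.

\smallskip\noindent
{\it Step 1: any two distinct points $z,z'\in V(c)$ are comparable under
$\prec$.} By \eqref{mom},
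\begin{equation}\label{int}
\sum_i m_i\int_{z_i}^{z'_i}h(t)\,dt=0
\end{equation}
for every polynomial $h$ of degree at most $2k-2$. For each $i$ with
$z_i\ne z_i'$, let $O_i$ be the open interval between $z_i$ and $z_i'$, and give
it the sign of $z_i'-z_i$. Both sequences are weakly increasing. So if $i<i'$
and the signs of $O_i$ and $O_{i'}$ differ, then $O_i$ lies to the left of
$O_{i'}$.

Divide these indices into maximal runs of equal sign, and let $\rho$ be the
number of runs. For each two successive runs choose a point separating their
intervals. A polynomial $h$ of degree $\rho-1$ with these roots, and with a
suitable leading coefficient, has on each $O_i$ the sign of $O_i$. For this $h$
the left side of \eqref{int} is positive. Hence $\rho=2k$. So the differences
$z_i'-z_i$ are all nonzero and alternate in sign, as claimed.

It follows that the coordinate $z_{2k}$ embeds $V(c)$ in $\R$ as a compact set,
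and turns $\prec$ into the usual order. The image of $E$ is semi-algebraic, so
it has finitely many components, which are points or bounded intervals.

\smallskip\noindent
{\it Step 2: every component contains its left endpoint.} Suppose $z\in E$,
$z'\in V(c)$ and $z'\prec z$. Each pair of $z'$ lies inside the corresponding
pair of $z$, so $z'$ satisfies \eqref{ord} and belongs to $E$. The left
endpoint of a component lies in the closed set $V(c)$, and therefore in $E$.

\smallskip\noindent
{\it Step 3: no component contains its right endpoint.} It is enough to show
that every $z\in E$ is a limit of larger points of $E$. Let $\eta>0$ be so small
that every weakly increasing point at distance at most $\eta$ from $z$
satisfies \eqref{ord}. Take a strictly increasing point $z'$ with
$|z'-z|<\eta$, and define $c'$ by $z'\in V(c')$. Let $u$ be the largest point of
the compact set
\[
\{v\in V(c')\mid |v-z|\le\eta\}.
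\]
Since $u\succeq z'$ and $u$ satisfies \eqref{ord}, its coordinates are distinct.
The Jacobian of the left sides of \eqref{mom} with respect to the first $2k-1$
coordinates is a nonzero multiple of a Vandermonde determinant. So near $u$ the
set $V(c')$ is a curve parametrized by the last coordinate. The maximality of
$u$ forces $|u-z|=\eta$.

Now let $z'$ tend to $z$, and take a limit point $u^*$ of the corresponding
points $u$. Then $u^*\in E$, $|u^*-z|=\eta$, and $u^*_{2k}\ge z_{2k}$. By Step 1
we have $u^*\succ z$. Since $\eta$ can be arbitrarily small, the proof is
complete.
\end{proof}

\begin{vthm}\label{van}
If $[A,B]$ is alternating, then $H_*[A,B]=0$.
\end{vthm}

\begin{proof}
Choose $a_j$ and $b_j$ as in the definition. If $i\in B\sm A$ is not one of the
$b_j$, then there is an exact sequence
\[
0\to C_*[A,B\sm\{i\}]\to C_*[A,B]\to C_*[A\cup\{i\},B]\to0,
\]
and both outer intervals are alternating. By induction on $|B\sm A|$ we may
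assume that $B\sm A=\{b_1,\dots,b_k\}$.

Let $m_1,\dots,m_l$ be the sizes of the blocks of $B$. A point of $\Hyp_B$ is
given by its values $z_1\le\dots\le z_l$ on these blocks. Call the two blocks
adjacent to the cut $b_j$ the $j$th {\it pair}. The pairs are disjoint, because
the cut $a_j$ lies between $b_j$ and $b_{j+1}$. The set
\[
U=\Hyp_B\sm\bigcup_{a\in A}\Hyp_{B\sm\{a\}}
\]
is defined by $z_i\le z_{i+1}$ within each pair and $z_i<z_{i+1}$ for all
other $i$.

Define $\varphi\colon U\to\R^{l-1}$ by recording the $l-2k$ values on the
unpaired blocks, together with the sums $\sum m_iz_i^e$ over the paired blocks
for $1\le e\le2k-1$. Every nonempty fiber of $\varphi$ is a set $E$ as in
Lemma~\ref{arcs}. Here the ends of $J_j$ are the values on the nearest unpaired
blocks to the left and to the right of the $j$th pair, and an end is infinite
if there is no such block.

Since $d\le2k-1$, the map $\Psi$ is constant on the fibers of $\varphi$. So for
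each $y\in\R^d$ the locally compact set $U\cap\Psi^{-1}(y)$ is a union of whole
fibers of $\varphi$. Lemma~\ref{arcs} and (V1) give
$H_c^*(U\cap\Psi^{-1}(y))=0$. Finally apply (V2) to the proper map
$\Psi\colon X_B\to T$ and the closed subset $X_B\sm U$.
\end{proof}

This removes the first obstacle. Call $I\subseteq N$ {\it relevant} if $N\sm I$
consists of at most $k-1$ maximal runs of consecutive integers. If $I$ is not
relevant, then $[I,N]$ is alternating, and so $H_*[I,N]=0$. There are at most
$n^{2k-2}\le n^d$ relevant sets.

\subsection{Cutting and merging}\label{sscut}

Let $L\subseteq N$. For $a\in L$ other than $\max L$, denote by $a^+$ the next
element of $L$. A sequence $a_1,\dots,a_k$ in $L\sm\{\max L\}$ is called
{\it admissible} if
\[
a_1<a_1^+<a_2<a_2^+<\dots<a_k<a_k^+.
\]
Let $\Gamma(L)$ be the family of subsets of $L$ which contain no admissible
sequence. It contains $\emptyset$ and is closed under taking subsets.

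\begin{lem}\label{match}\
\begin{enumerate}
\item[(a)] Every member of $\Gamma(L)$ has at most $2k-1$ elements.
\item[(b)] The subsets of $L$ outside $\Gamma(L)$ can be partitioned into
intervals $[A_1,B_1]$, $[A_2,B_2],\dots$ so that, for every $t$, both
$[A_t,B_t]$ and $[B_t\sm A_t,B_t]$ are alternating, and
$\Gamma(L)\cup[A_1,B_1]\cup\dots\cup[A_t,B_t]$ is closed under taking subsets.
\end{enumerate}
\end{lem}

\begin{proof}
Read $F\subseteq L$ from the left. Let $a_1=\min F$, and let $a_{j+1}$ be the
least element of $F$ greater than $a_j^+$. Stop after $k$ pairs $a_j,a_j^+$, or
earlier if a required element does not exist. By induction on $j$, the element
$a_j$ is at most the $j$th term of any admissible sequence in $F$. So the
procedure finds $k$ pairs exactly when $F\notin\Gamma(L)$. In that case
$a(F)=(a_1,\dots,a_k)$ is the lexicographically first admissible sequence
in~$F$.

(a) If the procedure stops early, then $F$ is contained in the union of
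$\{\max L\}$ and at most $k-1$ pairs.

(b) The sets $F$ with a given $a(F)=(a_1,\dots,a_k)$ form the interval $[A,B]$,
where
\[
A=\{a_1,\dots,a_k\},\qquad
B=A\cup\{a_1^+,\dots,a_k^+\}\cup\{i\in L\mid i>a_k^+\}.
\]
The sequence $a_1^+<a_2<\dots<a_k<a_k^+$ shows that $[A,B]$ is alternating. The
sequence $a_1<a_1^+<\dots<a_{k-1}^+<a_k$ shows that $[B\sm A,B]$ is alternating.
If $F'\subseteq F$, then either $F'\in\Gamma(L)$ or $a(F')\ge a(F)$
lexicographically. So we may list the intervals in decreasing lexicographic
order of their sequences.
\end{proof}

\noindent{\bf Note.} Adding or removing $a_j^+$ cuts off the shortest block
which can follow the cut $a_j$, or merges that block with the next one. This is
the move in the proofs of \cite[Theorem 3.1 and Proposition 3.4]{Koz}, made at
$k$ places, and the ordering in (b) corresponds to the acyclicity of Kozlov's
matching. The shape of the surviving sets is familiar from Gale's evenness
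condition. For other appearances of cyclic polytopes and shellings in
connection with power sums, see \cite{ABDR,LS}.

\medskip
We now remove the second obstacle. Fix $I\subseteq N$ and put $P=N\sm I$. For
$F\subseteq I$ let
\[
Y_F=\bigcup_{F'\in\Gamma(P)}X_{F\cup F'}.
\]
These sets increase with $F$. Define a chain complex
\[
M(I)=\bigoplus_{F\in\Gamma(I)}C_*(Y_F).
\]
We write $(F,c)$ for the chain $c\in C_q(Y_F)$ in the summand indexed by $F$,
and give it degree $q+|I|-|F|$. The differential is
\begin{equation}\label{diff}
(F,c)\longmapsto(-1)^{|F|}(F,\partial c)
+\sum_{i\in I\sm F}(-1)^{|\{f\in F\,\mid\,f<i\}|}\,(F\cup\{i\},c),
\end{equation}
where the terms with $F\cup\{i\}\notin\Gamma(I)$ are omitted. By
Lemma~\ref{match}(a), only the sets $X_B$ with $|B|\le4k-2$ enter into $M(I)$.

\begin{rthm}\label{red}
For all $I\subseteq N$ and all $j$ we have $H_j[I,N]\cong H_j(M(I))$.
\end{rthm}

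\begin{proof}
Let $K$ be the complex with a basis element $(F,\sigma)$ for every
$F\subseteq I$ and every $\sigma\in\Delta$ with $\cut(\sigma)\cap I\subseteq F$.
Its grading is as above, and its differential is \eqref{diff} with no terms
omitted. The differential can only enlarge $F$ and can only shrink
$\cut(\sigma)$. So for $A\subseteq B\subseteq I$ and
$A'\subseteq B'\subseteq P$, the basis elements with
\[
F\in[A,B],\qquad\cut(\sigma)\cap P\in[A',B']
\]
span a subquotient $K[A,B;A',B']$. We claim that
\begin{equation}\label{piece}
H_{j+|I|-|B|}\bigl(K[A,B;A',B']\bigr)\cong
H_j\bigl[(B\sm A)\cup A',\ B\cup B'\bigr].
\end{equation}

For a fixed $\sigma$ occurring in this subquotient, $F$ ranges over the interval
$[A\cup(\cut(\sigma)\cap I),B]$. This interval has more than one element exactly
when $\cut(\sigma)\not\supseteq B\sm A$. The basis elements with such $\sigma$
span a subcomplex. Filter it by $\dim\sigma$. Each quotient is a direct sum of
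complexes, one for each $\sigma$, and each of these is isomorphic, up to a
shift and reversal of degrees, to the augmented cochain complex of a nonempty
simplex. Hence the subcomplex is acyclic. The remaining basis elements are the
$(B,\sigma)$ with $\cut(\sigma)\in[(B\sm A)\cup A',B\cup B']$, and the induced
differential on them is $(-1)^{|B|}\partial$. This proves \eqref{piece}.

Since $K=K[\emptyset,I;\emptyset,P]$, formula \eqref{piece} gives
$H_j(K)\cong H_j[I,N]$. We pass from $K$ to $M(I)$ in two steps.

Let $K'\subseteq K$ be the subcomplex where $\cut(\sigma)\cap P\in\Gamma(P)$.
Lemma~\ref{match}(b) with $L=P$ gives a filtration of $K/K'$ with quotients
$K[\emptyset,I;A_t,B_t]$. By \eqref{piece}, the homology of such a quotient is
$H_*[I\cup A_t,I\cup B_t]$. This interval is alternating, because $[A_t,B_t]$
is alternating and $B_t$ is disjoint from $I$. By the Vanishing Theorem, $K/K'$
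is acyclic.

Let $K''\subseteq K'$ be the subcomplex where $F\notin\Gamma(I)$. Filter it by
the intervals of Lemma~\ref{match}(b) with $L=I$, taken in reverse order. Then
filter each quotient by the cardinality of $\cut(\sigma)\cap P$. The resulting
quotients are direct sums of complexes $K[A_t,B_t;F',F']$ with
$F'\in\Gamma(P)$. By \eqref{piece}, the homology of such a complex is a shift of
$H_*[(B_t\sm A_t)\cup F',B_t\cup F']$. This interval is alternating, because
$[B_t\sm A_t,B_t]$ is alternating and $F'$ is disjoint from $B_t$. Hence $K''$
is acyclic as well.

Since $K'/K''=M(I)$, the theorem follows.
\end{proof}

\subsection{The algorithm}\label{ssalg}

A finitely generated abelian group is given as a list of cyclic groups with
multiplicities, all integers being written in binary. The formula defining $T$
is used only by evaluating it on sign vectors of its polynomials, and we count
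each evaluation as one operation.

\begin{mthm}\label{main}
Suppose that $T\subseteq\R^d$ is defined by a quantifier-free formula in $s$
polynomials of degree at most $D$, and let $S=\Psi^{-1}(T)\subseteq\R^n$. There
is an algorithm of complexity $(sndD)^{2^{O(d)}}$ which computes
\begin{enumerate}
\item[(a)] the groups $H_j(S;\Z)$ for all $j$;
\item[(b)] all pairs $(j,\lambda)$ with $m_{j,\lambda}(S)\ne0$, together with
these multiplicities.
\end{enumerate}
In particular, for a subset of $\R^n$ defined by $s$ symmetric polynomials of
degree at most $d$, the data (a) and (b) can be computed with complexity
$(snd)^{2^{O(d)}}$.

The same holds over every real closed field. For integer coefficients of bit
size $\tau$, these bounds multiplied by $\tau^{O(1)}$ hold for the number of bit
operations.
\end{mthm}

\begin{proof}
A symmetric polynomial of degree at most $d$ is a polynomial of degree at most
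$d$ in $p_1,\dots,p_d$. Its expression is found by solving a triangular linear
system indexed by partitions of size at most $d$. So it suffices to prove the
first assertion.

\smallskip\noindent
{\it Step 1: triangulation in dimension $O(d)$.} Put $r=4k-1$, and let $\Sigma$
be the union of the cones $\Hyp_B$ with $|B|\le r-1$. There are at most
$n^{r-1}$ of them. Consider
\[
\Theta=(p_1,\dots,p_{2r-1})\colon\Sigma\to\R^{2r-1}.
\]
If $\Theta(x)=\Theta(x')$, then the signed measure
$\sum_i(\delta_{x_i}-\delta_{x'_i})$ has at most $2r$ atoms, and its moments of
orders $0,\dots,2r-1$ vanish. By the Vandermonde determinant it is zero, so
$x=x'$. Being injective and proper, $\Theta$ is a homeomorphism onto its image.

If $B$ has block sizes $m_1,\dots,m_l$, then $\Theta(\Hyp_B)$ is the set of $y$
such that
\[
\exists\,z_1\le\dots\le z_l\quad
y_e=\textstyle\sum_im_iz_i^e\ \text{ for }1\le e\le2r-1.
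\]
This formula has $O(d)$ variables and degree $O(d)$, and this remains true after
passing to the open cube. By (A1) and (A2) we can triangulate $[-1,1]^{2r-1}$
compatibly with all these sets and with the signs of the $s$ given polynomials
in $y_1,\dots,y_d$. The complexity, and so also the number of simplices, is
$(sndD)^{2^{O(d)}}$. Evaluating the formula for $T$ on each simplex, we find the
simplices in every set
\[
\Theta(X_B)=\{y\in\Theta(\Hyp_B)\mid(y_1,\dots,y_d)\in T\},\qquad|B|\le r-1.
\]

\smallskip\noindent
{\it Step 2: the groups $H_j[I,N]$.} For each of the at most $n^d$ relevant sets
$I$, form the complex $M(I)$ from the cores of the sets $\Theta(Y_F)$ in the
triangulation of Step 1. Changing the triangulation does not change the homology
of $M(I)$. Indeed, both versions map to the complex formed in the same way from
the singular chains of the $Y_F$, and filtering by $|F|$ shows that these maps
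are isomorphisms on homology.

We have $|\Gamma(I)|\le n^{2k-1}$, and barycentric subdivision multiplies the
number of simplices by $d^{O(d)}$. So $M(I)$ has rank $(sndD)^{2^{O(d)}}$, and
its matrices have entries $0,\pm1$. By (A3) and the Reduction Theorem we obtain
all groups $H_j[I,N]$.

\smallskip\noindent
{\it Step 3: the coefficients.} To find $\beta(I)$, count the permutations of
length $i=1,\dots,n$ with descent set $I\cap\{1,\dots,i-1\}$ according to their
last entry. The counts for length $i+1$ are partial sums of those for length
$i$. This takes $n^{O(1)}$ bit operations.

Let $I$ be relevant. Then $N$ splits into at most $k-1$ runs of $N\sm I$ and at
most $k$ runs of $I$. So a standard tableau with descent set $I$ is built from
the empty shape by adding at most $k-1$ horizontal strips and at most $k$
vertical strips. Suppose that a shape $\mu$ satisfies $\mu_{a+1}\le b$. Adding a
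horizontal strip gives a shape $\nu$ with $\nu_{a+2}\le b$, and adding a
vertical strip gives one with $\nu_{a+1}\le b+1$. Starting from $a=b=0$, we see
that $f^\lambda(I)\ne0$ implies $\lambda_k\le k$.

A shape with $\lambda_k\le k$ is determined by its first $k-1$ rows and its
first $k$ columns. So there are at most $(n+1)^{2k-1}$ such shapes of size at
most $n$, and this class is closed under taking subshapes. For $i=1,\dots,n$,
count the standard tableaux of size $i$ with descent set
$I\cap\{1,\dots,i-1\}$ according to their shape in this class and the row
containing $i$. The counts for $i+1$ are sums of those for $i$. This yields all
nonzero $f^\lambda(I)$ in $n^{O(d)}$ bit operations.

\smallskip\noindent
{\it Step 4: the output.} By the Vanishing Theorem only relevant sets contribute
to the formulas of Proposition~\ref{davis}. These formulas now give (a) and (b).
The bound on bit operations follows from the corresponding bounds for
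(A1)--(A3).

\smallskip
Finally, let $R$ be any real closed field. The algorithm makes sense over $R$,
where homology is defined by semi-algebraic triangulations \cite{BPR}. Given an
input over $R$, take the triangulations of Subsection~\ref{sscore} and of
Step~1, with each simplex labeled by those of our sets which contain it. The
first labeled complex determines $H_*(S)$ with its $G$-action, and the second
determines the output. Replace by variables the coefficients of the input and
of the formulas defining the two triangulating homeomorphisms. The statement
that some values of these variables give triangulations with the same labeled
complexes is a first-order sentence. It holds over $R$, and hence over $\R$ by
the Tarski--Seidenberg principle. So correctness over $\R$ implies correctness
over~$R$.
\end{proof}

\section{Further remarks and open questions}

The number $k$ in the Vanishing Theorem cannot be lowered. The set
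$S=\{1,\dots,k-1\}^n$ is defined by the equation
$\sum_i\prod_{c=1}^{k-1}(x_i-c)^2=0$, whose degree is at most $d$. For
$n\ge2k-2$ and $A=\{2,4,\dots,2k-4\}$ we have $H_0[A,N]\ne0$, although $[A,N]$
has $k-1$ separated places for cutting and merging.

The doubly exponential dependence on $d$ in the Main Theorem comes only from
Step~1, and one may ask whether it can be reduced. This question is not special
to symmetric sets. If $n=d$ and $T$ lies in the interior of $\Psi(\R^n)$, then
$S$ consists of $d!$ disjoint copies of $T$.

Our results concern the additive structure only. It would be interesting to
describe cup products in terms of the complexes $M(I)$. The proof also uses the
order of the real line. It gives no information about the integral homology of
subsets of $(\R^m)^n$ which are invariant under permutations of the $n$ factors,
such as complex symmetric varieties.

\medskip\noindent
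{\bf Example.} Let $d=2$, $n\ge3$, and let $S$ be the sphere
$\{p_1=0,\ p_2=1\}$. Then $X$ is a simplex with vertex set $N$, and $X_B$ is its
face spanned by $B$. For nonempty $L$, the simplicial complex $\Gamma(L)$ is a
cone with apex $\max L$.

If $I\ne N$, then every $Y_F$ is a cone. So $M(I)$ computes the reduced
cohomology of $\Gamma(I)$, which vanishes unless $I=\emptyset$. For
$I=\emptyset$ we get $\Z$ in degree $0$. If $I=N$, then $Y_\emptyset$ is empty
and all other $Y_F$ are simplices. So $M(N)$ computes the unreduced cohomology
of $\Gamma(N)$, which is $\Z$ in the position $|F|=1$, that is, in degree $n-2$.
Proposition~\ref{davis} gives the trivial representation in degree $0$ and the
sign representation in degree $n-2$. The fundamental class of the sphere has
thus been found from faces of $X$ of dimension at most two.

\begin{thebibliography}{ABDR}

\bibitem[ABDR]{ABDR} J. Acevedo, G. Blekherman, S. Debus, C. Riener,
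{\it The wonderful geometry of the Vandermonde map}, preprint, 2023.

\bibitem[Ar]{Ar} V. I. Arnold, {\it Hyperbolic polynomials and Vandermonde
mappings}, Funct. Anal. Appl. {\bf 20} (1986).

\bibitem[BPR]{BPR} S. Basu, R. Pollack, M.-F. Roy, {\it Algorithms in Real
Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem[BR1]{BR1} S. Basu, C. Riener, {\it Efficient algorithms for computing
the Euler--Poincar\'e characteristic of symmetric semi-algebraic sets},
Contemp. Math. {\bf 697} (2017).

\bibitem[BR2]{BR2} S. Basu, C. Riener, {\it On the equivariant Betti numbers of
symmetric definable sets: vanishing, bounds and algorithms}, Selecta Math.
{\bf 24} (2018).

\bibitem[BR3]{BR3} S. Basu, C. Riener, {\it On the isotypic decomposition of
cohomology modules of symmetric semi-algebraic sets: polynomial bounds on
multiplicities}, Int. Math. Res. Not. (2020).

\bibitem[BR4]{BR4} S. Basu, C. Riener, {\it Vandermonde varieties, mirrored
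spaces, and the cohomology of symmetric semi-algebraic sets}, Found. Comput.
Math. {\bf 22} (2022).

\bibitem[Br]{Br} G. E. Bredon, {\it Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem[Da]{Da} M. W. Davis, {\it The homology of a space on which a reflection
group acts}, Duke Math. J. {\bf 55} (1987).

\bibitem[Gi]{Gi} A. B. Givental, {\it Moments of random variables and the
equivariant Morse lemma}, Russian Math. Surveys {\bf 42} (1987).

\bibitem[KB]{KB} R. Kannan, A. Bachem, {\it Polynomial algorithms for computing
the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput.
{\bf 8} (1979).

\bibitem[Kos]{Kos} V. P. Kostov, {\it On the geometric properties of
Vandermonde's mapping and on the problem of moments}, Proc. Roy. Soc. Edinburgh
Sect. A {\bf 112} (1989).

\bibitem[Koz]{Koz} D. N. Kozlov, {\it Topology of spaces of hyperbolic
polynomials and combinatorics of resonances}, Israel J. Math. {\bf 132} (2002).

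\bibitem[LS]{LS} A. Lien, R. Schabert, {\it Shellable slices of hyperbolic
polynomials and the degree principle}, preprint, 2024.

\bibitem[Ri]{Ri} C. Riener, {\it On the degree and half-degree principle for
symmetric polynomials}, J. Pure Appl. Algebra {\bf 216} (2012).

\bibitem[SW]{SW} B. Shapiro, V. Welker, {\it Combinatorics and topology of
stratifications of the space of monic polynomials with real coefficients},
Results Math. {\bf 33} (1998).

\bibitem[So]{So} L. Solomon, {\it A decomposition of the group algebra of a
finite Coxeter group}, J. Algebra {\bf 9} (1968).

\bibitem[St]{St} R. P. Stanley, {\it Enumerative Combinatorics}, vol.~2,
Cambridge University Press, 1999.

\bibitem[Ti]{Ti} V. Timofte, {\it On the positivity of symmetric polynomial
functions. Part I: General results}, J. Math. Anal. Appl. {\bf 284} (2003).

\end{thebibliography}

\end{document}
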